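\documentclass{IEEEtran}

\usepackage{amssymb,amsmath,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}

\begin{document}

\title{Coding for a Fixed Number of Errors\\ on a Granular Magnetic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a one-dimensional granular magnetic medium, a stored bit may be
overwritten by its predecessor. Mazumdar, Barg and Kashyap showed that, for
fixed $t$, a length-$n$ code that corrects $t$ such errors has at most
$(t!\,2^t+2+o(1))2^n/n^t$ words, and that $2^n/n^t$ words are attainable when
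$n$ is a power of 2. We improve both constants by factors exponential in $t$.
We construct codes with constant $2^t/(t+1)$ for all large $n$, and we prove
an upper bound whose constant is $O(\sqrt t\,(4/3)^t\,t!)$ and is smaller than
the sphere-packing constant $t!\,2^t$ for every $t\ge2$. In particular,
asymptotically perfect codes do not exist for two or more grain errors.

We also show that a further exponential gain on either side would improve a
classical bound: the Varshamov bound for asymmetric errors, or the
sphere-packing bound for ternary codes in the $\ell_1$ metric.
\end{abstract}

\section{Introduction}

A magnetic recording medium is made of grains, each of which holds a single
polarity. At the densities contemplated by Wood et al.~\cite{WWKM09}, a bit
cell is about as small as a grain. A grain may then cover two cells and force
them to store the same value. Since the grain boundaries are known to neither
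the writer nor the reader, the result is an error that depends on the data.

We work with the combinatorial model of this effect introduced by Mazumdar,
Barg and Kashyap \cite{MBK11}. The cells are numbered $1,\dots,n$. A
\emph{grain pattern} is a set $E\subseteq\{2,\dots,n\}$ with no two
consecutive elements; it lists the cells at which a grain of length 2 ends.
When $\x\in\{0,1\}^n$ is written, the medium stores $\y=\phi_E(\x)$, where
$$
y_i=\begin{cases}x_{i-1}&\text{if } i\in E,\\ x_i&\text{otherwise.}\end{cases}
$$
Two words $\x,\x'$ are \emph{$t$-confusable} if $\phi_E(\x)=\phi_{E'}(\x')$
for some grain patterns with $|E|,|E'|\le t$. A code is
\emph{$t$-grain-correcting} if it contains no two distinct $t$-confusable
words, and $M(n,t)$ is the largest size of such a code of length $n$. Our
subject is the pair of constants
$$
\lc_t=\liminf_{n\to\infty}\frac{n^tM(n,t)}{2^n},\qquad
\uc_t=\limsup_{n\to\infty}\frac{n^tM(n,t)}{2^n}.
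$$

Theorem~2 of \cite{MBK11} states that $\uc_t\le t!\,2^t+2$. The additive 2
accounts for words with an unusual number of runs, and the essential term is
the sphere-packing constant $t!\,2^t$. Upper bounds on $M(n,t)$ were later
refined by Sharov and Roth \cite{SR14,SR15}, Kashyap and Z\'emor \cite{KZ14},
and Cullina and Kiyavash \cite{CK16}, and, for a model with overlapping
grains, by Gabrys, Yaakobi and Dolecek \cite{GYD15}. To our knowledge, no
constant below $t!\,2^t$ has been obtained for any $t$. In the other
direction, \cite{MBK11} uses BCH codes to show that $M(n,t)\ge2^n/n^t$ when
$n$ is a power of 2, and the group codes of \cite{GYD15} give $\lc_1\ge1$.

In this paper we prove that, for every $t\ge2$,
\begin{equation}\label{eq:main}
\frac{2^t}{t+1}\le\lc_t\le\uc_t\le\gamma_t:=
\min_{0\le b\le t}\frac{2^{t+b}\,b!\,(t-b)!}{1+b/(2t)} .
\end{equation}
Here $\gamma_t<t!\,2^t$ for all $t\ge2$, and
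$\gamma_t=O(\sqrt t\,(4/3)^t\,t!)$.

Section~II contains the construction, and Section~III the upper bound, which
is our main result. In Section~IV we place $M(n,t)$ between two classical
packing problems. This shows that the bases $2$ and $4/3$ cannot be improved
without progress on those problems. We do not determine $\lc_t$ or $\uc_t$,
and we obtain nothing new for $t=1$.

Several ingredients come from earlier work. The observation that $00$ and
$11$ cannot be confused, and the idea of merging them into one ternary symbol,
are taken from \cite{GYD15}. Power-sum checks go back to Varshamov
\cite{Var73}, and were applied to errors of both signs by Roth and Siegel
\cite{RS94}. The factor $t+1$ arises as it does in Borden's comparison of
asymmetric and symmetric errors \cite{Bor81}. Our upper bound packs sets
formed by making some errors and undoing others. This device underlies the
Johnson-type bounds for constant-weight codes \cite[Ch.~17]{MS77}, and it was
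used for deletions by Cullina and Kiyavash \cite{CK14}. For grain errors,
however, the sets so formed are not disjoint, and their overlaps can be large
enough to change the exponential order of the constant. The main new step is
to control these overlaps (Lemmas~\ref{lem:local} and~\ref{lem:rare}).

Throughout, $\e_I$ is the indicator vector of a set of cells $I$, $\oplus$ is
addition modulo 2, and $\bar a=a\oplus1$. A cell $i\ge2$ is a
\emph{transition} of $\x$ if $x_i\ne x_{i-1}$. We write $[s^j]Q$ for the
coefficient of $s^j$ in a polynomial $Q$.

\section{A construction of grain-correcting codes}\label{sec:constr}

Let $m=\lfloor n/2\rfloor$, and split the last $2m$ cells into $m$ pairs of
adjacent cells. For $\x\in\{0,1\}^n$, let $v_j(\x)$ be the second bit of the
$j$th pair minus the first. This defines $\bv(\x)\in\{-1,0,1\}^m$.

\begin{lemma}\label{lem:pair}
If $\x\neq\x'$ are $t$-confusable, then
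$1\le\|\bv(\x)-\bv(\x')\|_1\le2t$.
\end{lemma}
\begin{IEEEproof}
Let $\y$ be a word that both can produce. Each of $\x,\x'$ is within Hamming
distance $t$ of $\y$, and changing one bit moves $\bv$ by at most 1. This
gives the upper bound.

Suppose that $\bv(\x)=\bv(\x')$. Since $x_1=y_1=x_1'$, the two words differ in
some pair of cells $(i,i+1)$, and this pair reads $00$ in one word and $11$ in
the other. But $y_{i+1}$ lies in both $\{x_i,x_{i+1}\}$ and
$\{x'_i,x'_{i+1}\}$, a contradiction.
\end{IEEEproof}

It is therefore enough to protect a vector of length about $n/2$ against
errors of the form $\pm1$. The signs of the errors cost only a factor $t+1$.

\begin{theorem}\label{thm:lower}
For all $n\ge2$ and $t\ge1$, and every prime
$p>\max\{\lfloor n/2\rfloor,t\}$,
$$
M(n,t)\ge\frac{2^n}{(t+1)\,p^t}.
$$
Hence $\lc_t\ge2^t/(t+1)$.
\end{theorem}
\begin{IEEEproof}
Put $\sigma_k(\x)=\sum_{j=1}^m j^kv_j(\x)$. Classify the words by the residue
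of $\lfloor\sigma_0(\x)/2\rfloor$ modulo $t+1$ and the residues of
$\sigma_1(\x),\dots,\sigma_t(\x)$ modulo $p$. Some class has at least
$2^n/((t+1)p^t)$ words. We show that every class is $t$-grain-correcting.

Suppose that $\x\ne\x'$ lie in one class and are $t$-confusable. Let
$\delta_j=v_j(\x)-v_j(\x')$. Form multisets $A$ and $B$ of nonzero elements of
$\mathbb F_p$ by putting $j$ into $A$ with multiplicity $\max\{\delta_j,0\}$
and into $B$ with multiplicity $\max\{-\delta_j,0\}$. They are disjoint, and
$1\le|A|+|B|\le2t$ by Lemma~\ref{lem:pair}.

Now $\sigma_0(\x)-\sigma_0(\x')=|A|-|B|$. Thus
$\lfloor\sigma_0(\x)/2\rfloor$ and $\lfloor\sigma_0(\x')/2\rfloor$ differ by
at most $t$, and being congruent modulo $t+1$, they are equal. It follows that
$|A|$ and $|B|$ differ by at most 1, so both are at most $t$. Pad $A$ and $B$
with zeros to size $t$. The padded multisets have the same first $t$ power
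sums. As $p>t$, Newton's identities show that they have the same elementary
symmetric functions, so they coincide. Hence $A=B=\emptyset$, a contradiction.

For fixed $t$, the prime number theorem lets us take $p=(1+o(1))n/2$, which
gives the bound on $\lc_t$.
\end{IEEEproof}

\emph{Remark:} The constant $2^t/(t+1)$ exceeds the BCH constant 1 for every
$t\ge2$, and it holds for all large $n$. For $t=2,3$ and $n$ a power of 4,
one can do better by prefixing a free bit, as in \cite{MBK11}, to a punctured
Preparata or Goethals code \cite[Ch.~15]{MS77}. This gives the constants 2
and 4 at those lengths.

\section{An upper bound on the size of grain-correcting codes}\label{sec:upper}

For integers $0\le b\le t$, let
$$
\gamma_{t,b}=\frac{2^{t+b}\,b!\,(t-b)!}{1+b/(2t)}.
$$

\begin{theorem}\label{thm:upper}
For any fixed $t\ge2$ and $0\le b\le t$,
$$
M(n,t)\le\frac{2^n}{n^t}\,(\gamma_{t,b}+o(1))\qquad(n\to\infty).
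$$
\end{theorem}

The choice $b=0$ recovers the constant $t!\,2^t$. The choice $b=1$ multiplies
it by $4/(2t+1)$, which is less than 1 for all $t\ge2$. For large $t$, write
$$
\frac1{\gamma_{t,b}}=\frac{(3/4)^t}{t!}\Big(1+\frac b{2t}\Big)
\binom tb\Big(\frac13\Big)^b\Big(\frac23\Big)^{t-b}
$$
and take $b=\lfloor t/3\rfloor$. Stirling's formula gives
\begin{equation}\label{eq:asym}
\gamma_{t,\lfloor t/3\rfloor}\sim\frac47\sqrt{\pi t}\,\Big(\frac43\Big)^t\,t!
\qquad(t\to\infty).
\end{equation}
Table~\ref{tab} lists the first few constants.

\begin{table}[t]
\centering
\caption{The bounds (\ref{eq:main}), rounded outwards, and the
sphere-packing constant.}\label{tab}
\begin{tabular}{c||c|c|c|c|c}
$t$&2&3&4&5&6\\ \hline\hline
$2^t/(t+1)$&1.33&2&3.2&5.33&9.14\\ \hline
$\gamma_t$&6.4&27.5&171&1280&10533\\ \hline
$t!\,2^t$&8&48&384&3840&46080
\end{tabular}
\end{table}

\emph{Remark:} No constant below $t!\,2^t$ can be obtained from a fractional
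covering of the error balls, the method of \cite{KZ14,GYD15}. Indeed, consider
the $(1-o(1))2^n$ words $\x$ whose number of transitions is within $n^{2/3}$
of $n/2$. If $\y=\phi_E(\x)$ with $|E|\le t$, then $\y$ has $n/2+o(n)$
non-transitions, and $\x$ is obtained from $\y$ by flipping at most $t$ of
them. So each $\y$ lies in at most $(1+o(1))(n/2)^t/t!$ of the balls around
these words. Equal weights on these balls form a fractional packing of value
$(t!\,2^t-o(1))2^n/n^t$.

\subsection{Forward and Backward Flips}

We call the flip of cell $i\ge2$ in $\x$ \emph{forward} if $i$ is a transition
of $\x$, and \emph{backward} otherwise. A forward flip is a grain error. A
backward flip creates a transition at $i$, and a grain error can undo it. We
will count the words obtained from codewords by $t-b$ forward and $b$ backward
flips. The next lemma is the reason that this is useful.

\begin{lemma}\label{lem:conf}
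Let $\bu\in\{0,1\}^n$, and let $I,I'\subseteq\{2,\dots,n\}$ be disjoint sets
with $1\le|I|=|I'|\le t$, whose union has no two consecutive elements. If $I$
and $I'$ contain equally many transitions of $\bu$, then $\bu\oplus\e_I$ and
$\bu\oplus\e_{I'}$ are distinct and $t$-confusable.
\end{lemma}
\begin{IEEEproof}
Let $T$ be the set of transitions of $\bu$, and put
$E=(I\setminus T)\cup(I'\cap T)$. This is a grain pattern of size $|I|$. No
cell of $E$ is immediately preceded by a cell of $I$, so every cell of $E$ is
a transition of $\bu\oplus\e_I$. Therefore
$$
\phi_E(\bu\oplus\e_I)=\bu\oplus\e_I\oplus\e_E=\bu\oplus\e_{(I\cup I')\cap T}.
$$
The last word is symmetric in $I$ and $I'$.
\end{IEEEproof}

The lemma fails for adjacent cells. Call two words \emph{twins} if they differ
in exactly two adjacent cells, which read $00$ in one word and $11$ in the
other. Twins are at Hamming distance 2, yet they are never confusable. A
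codeword of Section~\ref{sec:constr} typically has about $n/4$ twins in the
code, so twins cannot be treated as an error term. We will show that they cost
at most one flip for each occurrence of $000$ or $111$. This leaves a typical
codeword with $3n/4$ of its $n$ flips, which explains the base $4/3$.

Fix an integer $w\ge2$, and let $K=\lfloor(n-1)/(w+1)\rfloor$. The
\emph{windows} are the $K$ sets
$$
\{(k-1)(w+1)+2,\dots,k(w+1)\},\qquad k=1,\dots,K.
$$
Each window has $w$ cells, and the cell on either side of it exists and lies
in no window. In particular, flips in one window do not affect the direction
of flips in another. For a window $V$, put
\begin{align*}
f_V(\x)&=|\{i\in V: x_{i-1}\ne x_i\}|,\\
g_V(\x)&=|\{i\in V: x_{i-1}=x_i\ne x_{i+1}\}|,\\
h_V(\x)&=|\{i\in V: x_{i-1}=x_i=x_{i+1}\}|.
\end{align*}
These functions do not depend on the bits in other windows. A word $\x$ admits
$f_V(\x)$ forward and $g_V(\x)+h_V(\x)$ backward flips in $V$.

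\subsection{Counting in One Window}

Two words \emph{clash in $V$} if their restrictions to $V$ differ in exactly
two cells but are not twins. A set of words is \emph{$V$-regular} if no two of
its members that agree outside $V$ clash in $V$. For a set of words $B$, let
$F_V(B)$ and $G_V(B)$ be the sets of words obtained from members of $B$ by one
forward flip in $V$ and by one backward flip in $V$, respectively.

\begin{lemma}\label{lem:local}
Let $B_1,B_2\subseteq\{0,1\}^n$ have a $V$-regular union, and let
$\psi:\{0,1\}^n\to[0,\infty)$ not depend on the bits in $V$. Then
\begin{align}
\sum_{F_V(B_1)\cup G_V(B_2)}\psi&\ge\sum_{B_1}\psi f_V+\sum_{B_2}\psi g_V,
\label{eq:loc1}\\
\sum_{G_V(B_2)}\psi&\ge\sum_{B_2}\psi\,(g_V+\tfrac12h_V).\label{eq:loc2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Flips in $V$ preserve the bits outside $V$. We may therefore assume that all
words of $B=B_1\cup B_2$ agree outside $V$, and that $\psi=1$. By a
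\emph{move} we mean a word of $B_1$ together with a forward flip in $V$, or a
word of $B_2$ together with a backward flip in $V$. The number of moves is
$$
\sum_{B_1}f_V+\sum_{B_2}(g_V+h_V).
$$
If two different moves have the same result, then their words differ in
exactly two cells. By regularity, these words are twins.

Consider a pair of twins in $B$ that differ in the cells $i,i+1\in V$. Name
them $\x,\x'$ so that the cells $i-1,i,i+1$ read $aaa$ in $\x$ and
$a\bar a\bar a$ in $\x'$. Exactly two words $\z,\z'$ are one flip away from
both, and they are reached as follows:
$$
\begin{array}{c|cc}
&\z:\ a\bar aa&\z':\ aa\bar a\\ \hline
\x:\ aaa&i,\text{ backward}&i+1,\text{ backward}\\
\x':\ a\bar a\bar a&i+1,\text{ backward}&i,\text{ forward}
\end{array}
$$

A \emph{triple} is a pair $(\y,c)\in B\times V$ with $y_{c-1}=y_c=y_{c+1}$;
thus $\y$ has $h_V(\y)$ triples. Exactly one of $\x,\x'$ has equal bits in the
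cells $i+1$ and $i+2$; call it $\x^*$. We assign to the pair $\{\x,\x'\}$ the
two triples $(\x,i)$ and $(\x^*,i+1)$.

\emph{No triple is assigned to two pairs.} Indeed, $(\y,c)$ can be assigned
only to the pair formed by $\y$ and $\y\oplus\e_{\{c-1,c\}}$, or to the pair
formed by $\y$ and $\y\oplus\e_{\{c,c+1\}}$. If both were pairs of twins in
$B$, the two partners of $\y$ would differ exactly in the cells
$c-1,c+1\in V$, and so would clash.

To prove (\ref{eq:loc1}), discard for each pair of twins the move from $\x$ to
$\z'$ and the move from $\x^*$ to $\z$, whenever these moves exist. The
remaining moves have distinct results. Charge the two discarded moves to
$(\x,i)$ and $(\x^*,i+1)$, respectively. By the table, each discarded move is
backward, so it is charged to a triple of a word of $B_2$. No triple is charged
twice. Hence at most $\sum_{B_2}h_V$ moves are discarded, which gives
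(\ref{eq:loc1}).

For (\ref{eq:loc2}), take $B_1=\emptyset$. There is now no move from $\x'$ to
$\z'$, so it suffices to discard one move for each pair of twins. Each pair
has two triples of its own, so there are at most $\frac12\sum_{B_2}h_V$ pairs.
\end{IEEEproof}

\subsection{Counting in $t$ Windows}

Fix $t\ge2$, $0\le b\le t$, and a $t$-grain-correcting code $\cC$. Let $W$ be
a set of $t$ windows. We write $N_W$ for the set of words obtained from
codewords by one flip in each window of $W$, exactly $b$ of the flips being
backward. We write $\cC_W$ for the set of $\x\in\cC$ such that no codeword
that agrees with $\x$ outside the windows of $W$ clashes with $\x$ in a window
of $W$. For windows $V_1,\dots,V_t$ and $1\le k\le t$, define polynomials in
$s$, depending on $\x$, by
$$
Q_k(\x)=\big(f_{V_1}+s(g_{V_1}+\tfrac12h_{V_1})\big)
\prod_{l=2}^k(f_{V_l}+sg_{V_l}),
$$
where all functions on the right are evaluated at $\x$.

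\begin{lemma}\label{lem:prod}
For every ordering $V_1,\dots,V_t$ of $W$,
$$
|N_W|\ge\sum_{\x\in\cC_W}[s^b]Q_t(\x).
$$
\end{lemma}
\begin{IEEEproof}
Let $N_k^j$ be the set of words obtained from $\cC_W$ by one flip in each of
$V_1,\dots,V_k$, exactly $j$ of them backward. It is empty unless
$0\le j\le k$. We prove by induction on $k$ that
\begin{equation}\label{eq:ind}
\sum_{N_k^j}\psi\ge\sum_{\cC_W}\psi\cdot[s^j]Q_k
\end{equation}
for all $j$ and all $\psi\ge0$ that do not depend on the bits in
$V_1,\dots,V_k$. The lemma follows on taking $k=t$, $j=b$ and $\psi=1$.

The set $\cC_W$ is $V_1$-regular. So for $k=1$, the case $j=0$ is
(\ref{eq:loc1}) with $B_2=\emptyset$, and the case $j=1$ is (\ref{eq:loc2}).
For $k\ge2$ we have
$$
N_k^j=F_{V_k}(N_{k-1}^j)\cup G_{V_k}(N_{k-1}^{j-1}).
$$
Take two words of $N_{k-1}^j\cup N_{k-1}^{j-1}$ that agree outside $V_k$. They
come from words of $\cC_W$ that agree outside $V_1\cup\dots\cup V_k$, and their
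bits in $V_k$ have not been changed. Hence they do not clash in $V_k$. Thus
(\ref{eq:loc1}) applies, and gives
$$
\sum_{N_k^j}\psi\ge\sum_{N_{k-1}^j}\psi f_{V_k}
+\sum_{N_{k-1}^{j-1}}\psi g_{V_k}.
$$
Neither $\psi f_{V_k}$ nor $\psi g_{V_k}$ depends on the bits in
$V_1,\dots,V_{k-1}$. Applying the induction hypothesis to both sums yields
(\ref{eq:ind}).
\end{IEEEproof}

There are on the order of $n^t$ sets $W$. The next lemma says that, on average
over $W$, clashes are rare and the sets $N_W$ are almost disjoint. Here and
below, the constants implied by $O(\cdot)$ depend only on $t$ and $w$.

\begin{lemma}\label{lem:rare}
With $W,W'$ ranging over all sets of $t$ windows,
\begin{align}
\sum_W|\cC\setminus\cC_W|&=O(n^{t-1})\,|\cC|,\label{eq:rare1}\\
\sum_{W\ne W'}|N_W\cap N_{W'}|&=O(n^{t-1})\,|\cC|.\label{eq:rare2}
\end{align}
\end{lemma}

The proof is in the Appendix.

\subsection{Proof of Theorem~\ref{thm:upper}}

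Let $f,g,h$ be the sums of $f_V,g_V,h_V$ over all windows. For a uniformly
random word, their means are $wK/2$, $wK/4$ and $wK/4$. Call a word
\emph{typical} if all three sums are within $n^{2/3}$ of their means. Changing
one bit changes each sum by at most 3. By the bounded differences inequality
\cite{McD89}, at most $6\exp(-2n^{1/3}/9)\,2^n=o(2^n/n^t)$ words are not
typical. It is thus enough to bound the size of a $t$-grain-correcting code
$\cC$ that consists of typical words.

Average Lemma~\ref{lem:prod} over the $t!$ orderings of $W$, and sum over $W$.
Since $[s^b]Q_t=O(1)$, the estimate (\ref{eq:rare1}) allows us to replace
$\cC_W$ by $\cC$:
$$
\sum_W|N_W|\ge\frac1{t!}\sum_{\x\in\cC}\sum_{V_1,\dots,V_t}[s^b]Q_t(\x)
-O(n^{t-1})|\cC|.
$$
The inner sum is over $t$-tuples of distinct windows. Admitting repeated
windows changes it by $O(n^{t-1})$ and turns it into
$$
[s^b]\big(f+s(g+\tfrac12h)\big)(f+sg)^{t-1}.
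$$
Uniformly over typical words, this equals $(wK)^t(\beta+o(1))$, where
\begin{align*}
\beta&=[s^b]\Big(\frac12+\frac{3s}8\Big)\Big(\frac12+\frac s4\Big)^{t-1}\\
&=2^{-t-b}\Big\{\binom{t-1}b+\frac32\binom{t-1}{b-1}\Big\}\\
&=2^{-t-b}\binom tb\Big(1+\frac b{2t}\Big)=\frac{t!}{\gamma_{t,b}}.
\end{align*}
Using (\ref{eq:rare2}), we conclude that
\begin{align*}
2^n\ge\Big|\bigcup_WN_W\Big|
&\ge\sum_W|N_W|-\sum_{W\ne W'}|N_W\cap N_{W'}|\\
&\ge|\cC|\,(wK)^t\big(\gamma_{t,b}^{-1}-o(1)\big).
\end{align*}
As $wK\sim nw/(w+1)$, this shows that $\uc_t\le(1+1/w)^t\gamma_{t,b}$. The
integer $w$ was arbitrary, so $\uc_t\le\gamma_{t,b}$, as claimed.

\medskip

\emph{Remark:} Both theorems remain true in the overlapping model of
\cite{SR14,GYD15}, in which $E$ may contain consecutive cells. The proof of
Lemma~\ref{lem:pair} applies unchanged, and every code for that model is
$t$-grain-correcting in our sense.

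\section{Comparison with classical packing problems}\label{sec:classical}

The two sides of (\ref{eq:main}) are still far apart, mainly because of the
factor $t!$. The same factor separates BCH codes from the Hamming bound. We now
show that what remains of the gap, up to factors polynomial in $t$, is tied to
problems that do not involve grains.

Let $A_Z(m,t)$ be the largest size of a binary code of length $m$ that corrects
$t$ asymmetric errors $1\to0$. Let $\mu$ be the product measure on
$\{-1,0,1\}^m$ whose coordinates have the probabilities
$\frac14,\frac12,\frac14$. Let $\lambda(m,t)$ be the maximum of $\mu(\cD)$ over
all codes $\cD\subseteq\{-1,0,1\}^m$ with minimum $\ell_1$ distance at least
$2t+1$.

\begin{proposition}\label{prop:sandwich}
For $n=2m$,
$$
\lambda(m,t)\le\frac{M(n,t)}{2^n}\le\frac{A_Z(m,t)}{2^m}.
$$
\end{proposition}
\begin{IEEEproof}
The map $\bv$ carries the uniform distribution on $\{0,1\}^n$ to $\mu$. By
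Lemma~\ref{lem:pair}, the preimage of a code $\cD$ as above is
$t$-grain-correcting. This proves the first inequality.

For the second, take the words of a $t$-grain-correcting code that have given
values in the odd cells, and represent each by
$(x_{2j-1}\oplus x_{2j})_{j=1}^m$. A grain ending at cell $2j$ sets the $j$th
coordinate to 0 and changes nothing else, and any set of even cells is a grain
pattern. So these vectors form a code that corrects $t$ asymmetric errors.
There are $2^m$ choices of values for the odd cells.
\end{IEEEproof}

The reduction to asymmetric errors is not new; we believe it is due to Sharov
and Roth \cite{SR15}.

Varshamov's construction \cite{Var73} gives $A_Z(m,t)\ge(1-o(1))2^m/m^t$. By
Proposition~\ref{prop:sandwich}, a proof that $\lc_t>2^t$ would improve this
by a constant factor for all large $m$. Theorem~\ref{thm:lower} is within a
factor $t+1$ of that threshold.

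For the ternary problem, the sphere-packing bound reads
\begin{equation}\label{eq:tern}
\lambda(m,t)\le\frac{t!\,(4/3)^t+o(1)}{(2m)^t}.
\end{equation}
To see this, note that all vectors outside a set of measure $o(m^{-t})$ have
$m/2+O(m^{2/3})$ zeros. A zero coordinate can make two unit steps, each of
which halves $\mu$. A nonzero coordinate can make one, which doubles $\mu$. The
ball of radius $t$ around such a vector $\bv$ thus has measure
$(1+o(1))\mu(\bv)(3m/2)^t/t!$, and the balls around codewords are disjoint. By
Proposition~\ref{prop:sandwich}, a proof that $\uc_t<t!\,(4/3)^t$ would improve
(\ref{eq:tern}) by a constant factor. By (\ref{eq:asym}),
Theorem~\ref{thm:upper} is within a factor $O(\sqrt t)$ of that threshold.

We know of no such improvement of either classical bound. The exact constants
for grain errors remain open. For $t\ge2$, Theorem~\ref{thm:upper} rules out the
sphere-packing value $t!\,2^t$. For $t=1$, our proof of Lemma~\ref{lem:rare}
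does not apply, and the known bounds $1\le\lc_1\le\uc_1\le2$ stand.

\section*{Appendix: Proof of Lemma~\ref{lem:rare}}

\subsection*{A.1. Proof of (\ref{eq:rare1})}

We begin with a bound for a single window.

\begin{lemma}\label{lem:four}
For every $\bu\in\{0,1\}^n$, there are at most four windows $V$ such that some
codeword agrees with $\bu$ outside $V$ and clashes with $\bu$ in $V$.
\end{lemma}
\begin{IEEEproof}
Such a codeword is $\bu\oplus\e_I$ for a two-element set $I\subseteq V$. If the
cells of $I$ are not adjacent, let the \emph{type} of $I$ be the number (0, 1
or 2) of transitions of $\bu$ in $I$. If $I=\{i,i+1\}$, let its type be 3; in
this case $u_i\ne u_{i+1}$, by the definition of a clash. It suffices to show
that sets $I,I'$ of the same type cannot occur in different windows.

For types 0, 1 and 2 this follows from Lemma~\ref{lem:conf}, since $t\ge2$.
Suppose that both sets have type 3, and let $I=\{i,i+1\}$. In the cells
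$i-1,i,i+1$, the codewords $\bu\oplus\e_I$ and $\bu\oplus\e_{I'}$ read
$a\bar aa$ and $aa\bar a$ in some order. A grain ending at $i$ turns the first
string into $aaa$, and a grain ending at $i+1$ does the same to the second.
The same holds at $I'$. With one grain in each of the two windows, the two
codewords therefore produce the same word. This is impossible, as $t\ge2$.
\end{IEEEproof}

Now fix $\x\in\cC$. If $\x\notin\cC_W$, then some codeword $\x'$ agrees with
$\x$ outside the windows of $W$ and clashes with $\x$ in a window $V\in W$. Let
$\bu$ agree with $\x'$ on the other $t-1$ windows of $W$, and with $\x$
everywhere else. There are at most $(2^wK)^{t-1}$ choices for these $t-1$
windows and $\bu$. For each choice, Lemma~\ref{lem:four} leaves at most four
possibilities for $V$. Thus $\x\notin\cC_W$ for only $O(n^{t-1})$ sets $W$, and
(\ref{eq:rare1}) follows.

\subsection*{A.2. Proof of (\ref{eq:rare2})}

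Call a set of cells \emph{scattered} if all its cells lie in windows, no two in
the same one. A scattered set has no two consecutive elements.

\begin{lemma}\label{lem:list}
Let $0\le k\le2t$. For every $\bu\in\{0,1\}^n$, the number of scattered sets
$I$ with $|I|=k$ and $\bu\oplus\e_I\in\cC$ is $O(n^{\max\{0,k-t\}})$.
\end{lemma}
\begin{IEEEproof}
Let $L_k$ be the maximum of this number over $\bu$, so that $L_0\le1$. For
$1\le k\le t$, divide the sets into $k+1$ classes according to how many
transitions of $\bu$ they contain. Fix a member $I_0$ of a nonempty class. By
Lemma~\ref{lem:conf}, every member $I$ of that class meets one of the $k$
windows that $I_0$ meets. So $I$ contains one of $kw$ specified cells $i$, and
$I\setminus\{i\}$ is among the sets counted for the word
$\bu\oplus\e_{\{i\}}$. Hence $L_k\le(k+1)kwL_{k-1}$, and $L_k=O(1)$ for
$k\le t$. For $k>t$, choosing $k-t$ of the cells first gives
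$L_k\le n^{k-t}L_t$.
\end{IEEEproof}

A word $\z\in N_W\cap N_{W'}$ can be written as
$$
\z=\x\oplus\e_I=\x'\oplus\e_{I'},\qquad\x,\x'\in\cC,
$$
where $I$ has one cell in each window of $W$, and $I'$ has one cell in each
window of $W'$. Each of $I,I'$ contains exactly $b$ transitions of $\z$, namely
the cells flipped backward. The data $(\x,I,I')$ determine $(\z,W,W')$, so it
is enough to count these data. Let $r=|W\setminus W'|$, so that $1\le r\le t$.

If $r=t$, then $I$ and $I'$ are disjoint and $I\cup I'$ is scattered.
Lemma~\ref{lem:conf}, applied with $\bu=\z$, shows that $\x$ and $\x'$ are
distinct and $t$-confusable. So this case does not occur.

Let $1\le r\le t-1$, and fix $\x$. There are $O(n^{t-r})$ ways to choose the
$t-r$ common windows and the subsets $I_1\subseteq I$, $I_1'\subseteq I'$ that
lie in them. Put $\bu=\x\oplus\e_{I_1}\oplus\e_{I_1'}$. The remaining $2r$
cells of $I$ and $I'$ form a scattered set $J$ with
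$\bu\oplus\e_J=\x'\in\cC$. Since $\max\{0,2r-t\}\le r-1$,
Lemma~\ref{lem:list} leaves $O(n^{r-1})$ choices for $J$. There are at most
$4^r$ ways to divide $J$ between $I$ and $I'$. Each codeword $\x$ therefore
contributes $O(n^{t-r}\cdot n^{r-1})=O(n^{t-1})$ to the count. This proves
(\ref{eq:rare2}).

\end{document}
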